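\documentclass[11pt]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Iw}{\mathrm{Iw}_H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ph}{\varphi}
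\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Domain of convergence of Kac--Moody Eisenstein series]{The domain of convergence of Kac--Moody Eisenstein series over a global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the absolute convergence of the Borel Eisenstein series at any point of a Kac--Moody group over a global field. The generalized Cartan matrix is arbitrary. If the terms tend to zero throughout the Godement range, then the domain of convergence is that range cut by at most one half-space for each affine subdiagram. Examples show that these half-spaces occur, and that at other points the domain can have a curved boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of Eisenstein series on a reductive group \cite{La, Ha2} starts from Godement's criterion. The series converges absolutely when the spectral parameter lies in a translate of the dominant chamber, and this range is the same at every point of the group. On a Kac--Moody group, convergence depends on the point as well.

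Garland \cite{G06} proved convergence for affine groups over $\R$ at positive level, and Liu \cite{Liu} treated number fields. Beyond the affine case, Carbone--Lee--Liu \cite{CLL} considered hyperbolic groups of rank $2$. Carbone--Garland--Lee--Liu--Miller \cite{CGLLM} obtained almost everywhere convergence over the open Tits cone for non-singular symmetrizable matrices, and everywhere convergence under a condition on the root system.

For function fields, the affine case was studied by Kapranov \cite{Kap}, Braverman--Kazhdan \cite{BK} and Lee--Lombardo \cite{LL}. The main theorem of Lee--Liu--Oliver \cite{LLO} asserts everywhere convergence in the Godement range over the open Tits cone, for all non-singular symmetrizable matrices.

These convergence theorems give sufficient conditions, and it is pointed out in \cite[\S1]{CGLLM} that the full range of convergence in the group variable is unclear. The proofs in \cite{CGLLM, LLO} compare the series with its constant term, which generally diverges away from the Tits cone.

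In this paper we treat every point of the group, every global field and every generalized Cartan matrix. We do not use the constant term. We view the Iwasawa projection as a height function on the Tits building, reduce the series to a Siegel set by a counting argument, and then determine how Siegel's finiteness property can fail.

We need some notation to state the results. Let $G$ be the Kac--Moody group of a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$, let $F$ be a global field with ad\`ele ring $\A$, and let $\Iw(g)$ be the torus part of $g\in G_\A=U_\A H_\A\K$. The Eisenstein series is
\begin{equation}\label{eq:E}
E_\lambda(g)=\sum_{\gamma\in(\Gamma\cap B_\A)\backslash\Gamma}\Iw(\gamma g)^{\lambda+\rho},\qquad \lambda\in\fh_{\mathbb C}^*,
\end{equation}
where $\Gamma=G_F\cap G_\A$. Denote by $\cD(g)$ the set of $\lambda$ for which it converges absolutely, and by
\[
\cG=\{\lambda:\re\la\lambda,\alpha_i^\vee\ra>1\text{ for all }i\in I\}
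\]
the Godement range. We call $g$ \emph{proper} if the terms of \eqref{eq:E} tend to zero for every $\lambda\in\cG$.

Let $L\subset I$ be a connected subdiagram of affine type, with null root $\delta_L$, canonical central element $K_L$ and parabolic subgroup $P_L$. An \emph{affine residue} $R$ of type $L$ is the set of indices in \eqref{eq:E} which lie in one coset $P_L(F)\gamma$. The number $\log\Iw(\gamma g)^{\delta_L}$ is constant on $R$ and is called its \emph{level}. We attach to $R$ the one-variable affine Eisenstein series
\[
Z_R(s)=\sum_{\gamma\in R}\Iw(\gamma g)^{s\rho}.
\]

\begin{theorem}\label{thm:main}
Let $A$ be any generalized Cartan matrix, let $F$ be any global field, and let $g\in G_\A$.
\begin{enumerate}
\item We have $\lambda\in\cD(g)$ if and only if $\lambda\in\cG$, the terms of \eqref{eq:E} are bounded, and for every $T$ the subseries defined by the Siegel conditions $\Iw(\gamma g)^{\alpha_i}\ge e^{-T}$ $(i\in I)$ converges absolutely.
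\item Suppose that $g$ is proper. Then $\lambda\in\cD(g)$ if and only if $\lambda\in\cG$ and
\[
Z_R\left(\frac{\re\la\lambda+\rho,K_L\ra}{\la\rho,K_L\ra}\right)<\infty
\]
for every affine residue $R$ of level $\le0$, where $L$ is the type of $R$. Thus $\cD(g)$ is cut out of $\cG$ by at most one inequality $\re\la\lambda,K_L\ra>\kappa_L$ or $\re\la\lambda,K_L\ra\ge\kappa_L$ for each affine subdiagram $L$, with $\kappa_L\le\infty$. If no level is negative, then $\cD(g)$ contains a translate of $\cG$.
\item Suppose that $g$ is not proper. Then $\cD(g)$ contains no translate of $\cG$. It is empty unless $A$ has a connected subdiagram which is both indefinite and singular.
\end{enumerate}
\end{theorem}

The exception in (3) does not arise for the affine and hyperbolic types or for $E_n$. Let $H_{\mathfrak C}\subset H_\A$ correspond to the open Tits cone. The following consequence contains the main theorem of \cite{LLO}, removes its hypotheses on $A$ and $F$, and supplies a converse in genus zero.

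\begin{corollary}\label{cor:tits}
If $g\in\Gamma U_\A H_{\mathfrak C}\K$, then $\cD(g)=\cG$. If $F=\mathbb F_q(t)$, then $\cD(g)$ is empty for every other $g\in G_\A$.
\end{corollary}

One might expect that $\cD(g)$ is always either empty or equal to $\cG$. This is false, and both complications allowed by Theorem~\ref{thm:main} occur.

\begin{theorem}\label{thm:ex}
Each of the following holds for a suitable function field $F$ over $\mathbb F_3$.
\begin{enumerate}
\item There are a non-singular symmetric $A$, a subdiagram $L$ of type $A_{11}^{(1)}$ and a proper $g$ such that $\cD(g)$ is cut out of $\cG$ by the inequality for $L$ alone, with $13\le\kappa_L<\infty$. Since $\la\rho,K_L\ra=12$, we have $\emptyset\ne\cD(g)\ne\cG$.
\item There are a singular symmetric $A$, linearly independent $z_1,z_2\in\fh_\R$ and a non-proper $g$ such that
$\cD(g)=\{\lambda\in\cG:3^{\re\la\lambda,z_1\ra}+3^{\re\la\lambda,z_2\ra}<1\}$.
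\end{enumerate}
\end{theorem}

We do not decide whether $\kappa_L=\infty$ can occur at negative level. Our proofs are independent of \cite{LLO}, whose Lemma~4.1 uses a fundamental domain for $\A/F$ inside $\prod_v\cO_v$; such a domain exists only in genus zero. Summation one simple root at a time appears in \cite[\S4]{CGLLM}. Our reduction theory is modelled on that of Harder \cite{Ha1} and Behrend \cite{Be} for reductive groups. See \cite{BKW} for a formulation with buildings, and \cite{G80, PS} for loop groups at positive level.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:eis} we introduce height functions and reduce the series to a Siegel set (Proposition~\ref{prop:compare}). Section~\ref{sec:red} establishes a substitute for Siegel's finiteness property (Proposition~\ref{prop:siegel}). Theorem~\ref{thm:main} and Corollary~\ref{cor:tits} are proved in Section~\ref{sec:conv}, and Theorem~\ref{thm:ex} in Section~\ref{sec:ex}.

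\section{Preliminaries}\label{sec:prelim}

In this section we collect standard facts on roots, groups and buildings.

Let $Y$ be a lattice with linearly independent simple coroots $\alpha_i^\vee\in Y$ and linearly independent simple roots $\alpha_i\in Y^*$, such that $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$. We assume that $Y^*$ contains fundamental weights $\Lambda_i$, and put $\rho=\sum_i\Lambda_i$ and $\fh_\R=Y\otimes\R$. The Weyl group $W$ has simple reflections $w_i$ and length function $\ell$. For $J\subset I$, let $W_J=\la w_j:j\in J\ra$ and $\one_J=\sum_{j\in J}\alpha_j^\vee$. We write $x\le y$ if $y-x\in\sum_i\R_{\ge0}\alpha_i^\vee$, and set $a=\sum_{i,j}|a_{ij}|$.

Let $\cC^*\subset\fh_\R^*$ be the set of strictly dominant weights, and let $\mathfrak C\subset\fh_\R$ be the interior of the Tits cone. At a point of the Tits cone only finitely many positive roots are negative. A dominant $x$ satisfies $wx\le x$ for all $w$, is the only dominant point in its orbit, and lies in $\mathfrak C$ exactly when its stabilizer is finite \cite[Proposition~3.12]{K}. The dual statements hold in $\fh_\R^*$.

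A connected subset $L\subset I$ is of finite, affine or indefinite type, and the words \emph{affine} and \emph{indefinite} will always refer to connected subsets. The components of a proper subset of a diagram of finite or affine type are of finite type. If $L$ is affine (resp.\ indefinite), we fix $\delta_L\in\sum_{j\in L}\R_{>0}\alpha_j$ with $\la\delta_L,\alpha_j^\vee\ra=0$ (resp.\ $<0$) for all $j\in L$ \cite[Chapter~4]{K}. In both cases $-\delta_L$ is dominant. In the affine case we take $\delta_L$ to be the null root. Then the common kernel of the $\alpha_j$ $(j\in L)$ in $\sum_{j\in L}\R\alpha_j^\vee$ is spanned by $K_L$, which has positive coefficients. The real roots of $L$ form finitely many classes modulo $\mathbb Z\delta_L$, and likewise for the real coroots modulo $\mathbb ZK_L$ \cite[Chapter~6]{K}.

Let $G$ be Mathieu's complete Kac--Moody group for these data; see \cite[\S3]{Ro} and \cite[Chapter~8]{Ma}. For a field $k$, the group $G_k$ has a $BN$-pair with Weyl group $W$. Here $B=H\ltimes U$, where $H$ is the split torus with cocharacter lattice $Y$ and $U$ is pro-unipotent. The minimal parabolic subgroups are group schemes $P_i=M_i\ltimes U^i$, where $M_i$ is split reductive with maximal torus $H$ and roots $\pm\alpha_i$. We write $u_\alpha(\cdot)$ for the real root subgroups and $\dot w$ for the standard representative of $w\in W$. The minimal Kac--Moody group $G_k^0$ is generated by the $M_i(k)$, and $G_k=B_kG_k^0$. The representation-theoretic groups of \cite{CGLLM, LLO} have the same structure, and our arguments apply to them as well.

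For a place $v$ of $F$, put $G_v=G_{F_v}$, and similarly for subgroups. If $v$ is finite, let $\K_v$ be generated by the groups $P_i(\cO_v)$. If $v$ is infinite, let $\K_v$ be generated by the standard maximal compact subgroups of the $M_i(F_v)$. Then $G_v=U_vH_v\K_v$, since the right side is stable under left multiplication by each $P_i(F_v)$. The $H_v$-component is unique up to the maximal compact subgroup of $H_v$. For finite $v$, this is because $\K_v$ preserves the standard lattices in the integrable highest weight modules. For infinite $v$, it is because $\K_v$ is fixed by the compact involution of $G_v^0$, which exchanges two opposite Borel subgroups with intersection $H_v$.

Taking restricted products with respect to the $\K_v$ gives $G_\A=U_\A H_\A\K$. For $h\in H_\A$, define $\log h\in\fh_\R$ by $\la\chi,\log h\ra=\log|\chi(h)|$ for $\chi\in Y^*$. Put $h^\lambda=e^{\la\lambda,\log h\ra}$ and $H_{\mathfrak C}=\{h:\log h\in\mathfrak C\}$. Then $\log\Iw(g)$ is well defined. The group $\Gamma=G_F\cap G_\A$ contains $G_F^0$, so the index set in \eqref{eq:E} is $\cB=B_F\backslash G_F$.

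The set $\cB$ is the set of chambers of a building of type $W$ \cite[Chapters 5--6]{AB}. We write $R_J(c)$ for the $J$-residue of a chamber $c$, so that $R_J(B_F\gamma)=B_F\backslash P_J(F)\gamma$. The $\{i\}$-residues are the \emph{$i$-panels}. If a minimal gallery from $c$ to $b$ has type $(i_1,\dots,i_\ell)$, we put $w(c,b)=w_{i_1}\cdots w_{i_\ell}$. Given $b$, each $J$-residue contains a chamber $c'$, the \emph{projection} of $b$, such that $w=w(c',b)$ is shortest in $W_Jw$. For this $w$ and any dominant $\mu$,
\begin{equation}\label{eq:Jdom}
\la w\mu,\alpha_j^\vee\ra\ge0\qquad(j\in J).
\end{equation}

\section{Kac--Moody Eisenstein series}\label{sec:eis}

In this section we isolate three properties of rank one, and use them to compare $E_\lambda(g)$ with a sum over a Siegel set. Given a map $\ph$ from the chambers of a building to $\fh_\R$, we abbreviate $\la\mu,\ph(c)\ra$ to $\mu(c)$.

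\begin{definition}
A \emph{height function} on a building of type $W$ is a map $\ph$ from its chambers to $\fh_\R$ for which there are constants $T_0\ge0$ and $C_\ep$ $(\ep>0)$ such that every $i$-panel has the following properties.
\begin{enumerate}
\item[(H1)] If $c\ne c'$ lie in the panel, then $\ph(c')=w_i\ph(c)-k\alpha_i^\vee$ for some real $k\ge0$.
\item[(H2)] The panel contains a chamber with $\alpha_i(c)\ge-T_0$.
\item[(H3)] For $t\ge0$, it contains at most $C_\ep e^{(1+\ep)t}$ chambers with $\alpha_i(c)\ge-t$.
\end{enumerate}
A chamber $c$ is \emph{$T$-reduced on $J$} if $\alpha_j(c)\ge-T$ for all $j\in J$, and \emph{$T$-reduced} if this holds with $J=I$. For $\sigma\in\cC^*$, we call $\ph$ \emph{$\sigma$-proper} if all the sets $\{c:\sigma(c)\ge-N\}$ are finite. It is \emph{proper} if it is $\sigma$-proper for every $\sigma\in\cC^*$.
\end{definition}

The restriction of a height function to a $J$-residue is a height function for $W_J$, so our results apply to residues as well. For $g\in G_\A$ and $\gamma\in\Gamma$, put $\ph_g(B_F\gamma)=\log\Iw(\gamma g)$. With $\sigma=\re\lambda+\rho$, the series of absolute values in \eqref{eq:E} is $\sum_{c\in\cB}e^{\sigma(c)}$. In particular, $g$ is proper if and only if $\ph_g$ is.

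For $z\in\A$, let $\|(1,z)\|\ge1$ be the product of the local factors $\max(1,|z_v|_v)$, $(1+z_v^2)^{1/2}$ or $1+z_v\bar z_v$, according as $v$ is finite, real or complex. Let $c=B_F\gamma$, write $\gamma g\in U^i_\A u_{\alpha_i}(x)h\K$, and put $y=\alpha_i(h)\in\A^\times$. The other chambers in the $i$-panel of $c$ are $c_\xi=B_F\dot w_i^{-1}u_{\alpha_i}(\xi)\gamma$ with $\xi\in F$. Since $M_i$ normalizes $U^i$, the Iwasawa decomposition of $SL_2$ gives
\begin{equation}\label{eq:rankone}
\ph_g(c_\xi)=w_i\ph_g(c)-\log\big\|\big(1,(x+\xi)/y\big)\big\|\,\alpha_i^\vee,\qquad \alpha_i(c)=\log|y|.
\end{equation}

\begin{lemma}\label{lem:rankone}
The map $\ph_g$ is a height function, and $\cD(g)\subset\cG$.
\end{lemma}

\begin{proof}
Property (H1) follows from \eqref{eq:rankone}. Property (H2) is the classical reduction theory of $GL_2$ over $F$, which follows from Minkowski's theorem or from Riemann--Roch.

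For the rest we use Godement's argument. Choose $c$ in the panel with $|y|\ge e^{-T_0}$. After multiplying $x$ and $y$ by an element of $F^\times$, we may assume that $y^{-1}$ lies in a fixed compact subset of $\A$. If $\Omega$ is a relatively compact fundamental domain for $\A/F$, then $\|(1,z+z')\|\asymp\|(1,z)\|$ for $z'\in y^{-1}\Omega$. Hence, for real $s$,
\[
\sum_{\xi\in F}e^{s\alpha_i(c_\xi)}=|y|^{-s}\sum_{\xi\in F}\big\|\big(1,(x+\xi)/y\big)\big\|^{-2s}\asymp|y|^{1-s}\int_\A\|(1,z)\|^{-2s}\,dz,
\]
with constants depending only on $F$ and $s$. The integral has Euler factors $\zeta_v(2s-1)/\zeta_v(2s)$, and is finite exactly when $s>1$. Taking $s=1+\ep$ gives (H3). On the panel, $\sigma(c)$ differs from $\frac12\la\sigma,\alpha_i^\vee\ra\alpha_i(c)$ by a constant. So convergence requires $\la\sigma,\alpha_i^\vee\ra>2$.
\end{proof}

From now on $\ph$ is any height function, and $c_0$ is a chamber. Consider a minimal gallery $c_0,\dots,c_\ell$ of type $(i_1,\dots,i_\ell)$, and put $w=w(c_0,c_\ell)$. The roots $\beta_j=w_{i_1}\cdots w_{i_{j-1}}\alpha_{i_j}$ are the $\ell$ positive roots made negative by $w^{-1}$. Iterating (H1) gives
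\begin{equation}\label{eq:gallery}
w\ph(c_\ell)=\ph(c_0)+\sum_{j=1}^\ell k_j\beta_j^\vee,\qquad k_j\ge0,
\end{equation}
and hence the familiar inequality
\begin{equation}\label{eq:bruhat}
\ph(c_\ell)\le w^{-1}\ph(c_0)=\ph(c_0)-\sum_{j=1}^\ell\beta_j(c_0)\,\alpha_{i_j}^\vee .
\end{equation}

\begin{lemma}\label{lem:cell}
Given $\sigma\in\cC^*$, $w\in W$ and $N$, only finitely many chambers $b$ satisfy $w(c_0,b)=w$ and $\sigma(b)\ge-N$.
\end{lemma}

\begin{proof}
Fix a reduced word for $w$. By \eqref{eq:gallery}, the numbers $k_j$ along the corresponding gallery to $b$ are bounded. By (H3), there are finitely many choices at each step.
\end{proof}

The next proposition is the analytic part of the proof.

\begin{proposition}\label{prop:compare}
For each $\ep>0$ there is a $T$ with the following property. If $\la\sigma,\alpha_i^\vee\ra\ge2+5\ep$ for all $i$, and $\sigma(c)$ is bounded above, then for some constant $C$,
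\[
\sum_ce^{\sigma(c)}\le C\sum_{c\ T\text{-reduced}}e^{\sigma(c)} .
\]
\end{proposition}

\begin{proof}
Write $\ph(c)=\ph(c_0)+\sum_ix_i(c)\alpha_i^\vee$, and call $\bar\ph(c)=\ph(c_0)+\sum_i\lfloor x_i(c)\rfloor\alpha_i^\vee$ the \emph{label} of $c$. The values of a simple root at $\ph(c)$ and $\bar\ph(c)$ differ by at most $a$. Let $T_1\ge T_0+a+2$ be a number to be chosen. A point $x\in\ph(c_0)+\sum_i\mathbb Z\alpha_i^\vee$ is \emph{terminal} if $\la\alpha_i,x\ra\ge-T_1$ for all $i$. For every other such point, choose an index $i=i(x)$ with $t(x):=-\la\alpha_i,x\ra>T_1$. It is important that this choice depends only on $x$.

If $c$ has a non-terminal label $x$, choose by (H2) a chamber $c'$ in its $i(x)$-panel with $\alpha_{i(x)}(c')\ge-T_0$, and call it the \emph{parent} of $c$. The label of $c'$ is $x+m\alpha_{i(x)}^\vee$ for an integer
\begin{equation}\label{eq:m}
m\ge\tfrac12\big(t(x)-T_0-a\big)>1 .
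\end{equation}
Since $\sigma$ is bounded above on the chambers, repeated passage to the parent ends at a chamber with terminal label. This chamber is $(T_1+a)$-reduced.

Fix a chamber $r$ with terminal label, and let $N(x)$ be the number of chambers with label $x$ for which the process ends at $r$. Then $N(x)=0$ unless $x\le\bar\ph(r)$. For such $x$ put $d(x)=\la\rho,\bar\ph(r)-x\ra\in\mathbb Z_{\ge0}$. We prove by induction on $d(x)$ that
\begin{equation}\label{eq:count}
N(x)\le e^{(2+4\ep)d(x)} .
\end{equation}
If $x$ is terminal, then $N(x)\le1$. Otherwise let $t=t(x)$. By (H3), any chamber is the parent of at most $C_\ep e^{(1+\ep)(t+a)}$ chambers with label $x$. Summing over $m$ as in \eqref{eq:m}, we obtain
\[
N(x)\le C_\ep e^{(1+\ep)(t+a)}\sum_me^{(2+4\ep)(d(x)-m)}\le C'e^{-\ep t}e^{(2+4\ep)d(x)},
\]
where $C'$ depends only on $\ep$, $C_\ep$, $T_0$ and $a$. If $T_1$ is chosen with $C'e^{-\ep T_1}\le1$, then \eqref{eq:count} follows.

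The chambers ending at $r$ therefore contribute at most a constant multiple of $e^{\sigma(r)}\sum_{x\le\bar\ph(r)}e^{-\ep d(x)}=e^{\sigma(r)}(1-e^{-\ep})^{-|I|}$. We sum over $r$ and take $T=T_1+a$.
\end{proof}

\section{Reduction theory}\label{sec:red}

In this section we locate the reduced chambers. For $J\subset I$, let $D_J(c)\in[0,\infty]$ be the least $D\ge0$ such that
\[
\ph(b)\le\ph(c)+D\one_J\qquad\text{for all }b\in R_J(c).
\]
The residue $R_J(c)$ is the product of the residues $R_L(c)$, where $L$ runs over the components of $J$. A step of type $i$ changes $\ph$ by a multiple of $\alpha_i^\vee$. So if $b$ corresponds to $(b_L)_L$, then
\begin{equation}\label{eq:product}
\ph(b)-\ph(c)=\sum_L\big(\ph(b_L)-\ph(c)\big).
\end{equation}
In particular $D_J(c)=\max_LD_L(c)$. We begin with a fact about Weyl groups.

\begin{lemma}\label{lem:weyl}
Let $\mu$ be dominant, let $J\subsetneq I$, and suppose that $w\mu=\mu-\sum_im_i\alpha_i$ satisfies \eqref{eq:Jdom}. Then $m_j\le2^{|J|}\max_{i\notin J}m_i$ for all $j\in J$.
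\end{lemma}

\begin{proof}
Let $S\subset J$ be non-empty with $m:=\min_{s\in S}m_s>0$. We claim that $m_t>m/2$ for some $t\notin S$. Suppose not, and let $S^\perp$ be the set of nodes which neither lie in $S$ nor are adjacent to it. Starting from $w\mu$, apply reflections $w_i$ with $i\in S^\perp$ for as long as one of these $\alpha_i^\vee$ has negative pairing with the current weight. Each step lowers the finite number of positive real coroots with negative pairing. So we arrive at $\nu=\mu-\sum m_i'\alpha_i$, with all $m_i'\ge0$ and with $m_i'=m_i$ for $i\notin S^\perp$, such that $\la\nu,\alpha_i^\vee\ra\ge0$ for $i\in S\cup S^\perp$. Any remaining node $t$ is adjacent to $S$, so $\la\nu,\alpha_t^\vee\ra\ge-2m_t+m\ge0$. Thus $\nu$ is dominant and $\nu=\mu$, contradicting $m>0$.

If $m_j>0$, start from $S=\{j\}$ and adjoin the nodes given by the claim one at a time. After at most $|J|$ steps we meet a node outside $J$.
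\end{proof}

The following analogue of the maximality of the Harder--Narasimhan reduction does not require $W_J$ to be finite.

\begin{lemma}\label{lem:gap}
Put $C_0=2a|I|2^{|I|}$. Let $J\subset I'\subset I$ and $T\ge0$. Suppose that $c$ is $T$-reduced on $J$, that $D=D_J(c)$ is finite, and that $\alpha_i(c)\ge C_0(T+D)$ for $i\in I'\setminus J$. Then $D_{I'}(c)=D$.
\end{lemma}

\begin{proof}
We may assume that $J\ne I'=I$. Put $x=\ph(c)+D\one_J$. Then $\la\alpha_j,x\ra\ge-(T+aD)$ for $j\in J$, and $\la\alpha_i,x\ra\ge|I|2^{|I|}(T+aD)$ for $i\notin J$. Let $b$ be any chamber, let $c'$ be its projection to $R_J(c)$, and let $w=w(c',b)$. For dominant $\mu$, write $w\mu=\mu-\sum m_i\alpha_i$. Using \eqref{eq:bruhat}, \eqref{eq:Jdom} and Lemma~\ref{lem:weyl} in turn, we get
\[
\mu(b)\le\la w\mu,\ph(c')\ra\le\la w\mu,x\ra=\la\mu,x\ra-\sum_im_i\la\alpha_i,x\ra\le\la\mu,x\ra .
\]
Taking $\mu$ to be each fundamental weight gives $\ph(b)\le x$.
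\end{proof}

For the rest of this section, \emph{we assume that $\ph$ is $\sigma$-proper for one fixed $\sigma\in\cC^*$}. A \emph{top} of a residue is a chamber at which $\sigma(c)$ is maximal. By (H2), a top of a $J$-residue is $T_0$-reduced on $J$. The \emph{level} of a residue of affine type $L$ is the constant value of $\delta_L(c)$ on it.

\begin{lemma}\label{lem:types}
Let $J\subset I$, and let $L\subset I$ be connected.
\begin{enumerate}
\item For every $b$ there is a chamber $b'\in R_J(b)$ which is $T_0$-reduced on $J$ and satisfies $\ph(b')\ge\ph(b)$.
\item If $L$ is of finite type, or if $L$ is affine and $c$ is a top of $R_L(c)$, then $D_L(c)=O(1+\max_{j\in L}|\alpha_j(c)|)$, uniformly in $c$.
\item If $L$ is indefinite, then $\delta_L(c)$ is bounded below on the set of all chambers.
\item If $R$ is a residue of affine type $L$ and positive level, then for each $T$ only finitely many $c\in R$ are $T$-reduced on $L$.
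\end{enumerate}
\end{lemma}

\begin{proof}
For (1), maximize $\sigma(b')$ over the $b'\in R_J(b)$ with $\ph(b')\ge\ph(b)$, and use (H2). Part (3) follows from (1), since $\delta_L(b)\ge\delta_L(b')$.

For finite type, (2) follows from \eqref{eq:bruhat}. In the affine case put $M=1+\max_{j\in L}|\alpha_j(c)|$. By (1), it suffices to consider $b'\in R_L(c)$ which are $T_0$-reduced on $L$. As $\delta_L(b')=\delta_L(c)$, we have $\alpha_j(b')=O(M)$ for $j\in L$. Hence $\ph(b')-\ph(c)=yK_L+O(M)$ for some $y\in\R$, and $\sigma(b')\le\sigma(c)$ gives $y\le O(M)$.

In (4), the numbers $\alpha_j(c)$ with $j\in L$ are bounded. Every positive real root of $L$ has the form $\beta+n\delta_L$, with $n\ge0$ and $\beta$ in a finite set. As the level is positive, the sum of the negative values of these roots at $\ph(c)$ is bounded. By \eqref{eq:bruhat}, $D_L(c)$ is bounded. So $\sigma(c)$ is bounded below, and $c$ lies in a finite set.
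\end{proof}

Call an indefinite subset $L$ \emph{tame} if $D_L(c)$ is bounded on every set of chambers on which the $\alpha_j(c)$, $j\in L$, are bounded.

\begin{lemma}\label{lem:seq}
Let $I'\subset I$, and let $(c_n)_{n\ge1}$ be chambers which are $T$-reduced on $I'$. After passing to a subsequence, there are subsets $J_a\subset J\subset I'$ and chambers $c_n'\in R_{J_a}(c_n)$ such that:
\begin{enumerate}
\item all components of $J_a$ are affine, and $D_{J_a}(c_n')$ is bounded;
\item $\alpha_i(c_n')$ is bounded for $i\in J$, and tends to $+\infty$ for $i\in I'\setminus J$;
\item if the indefinite components of $J$ are tame, then $D_{I'}(c_n')$ is bounded for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\alpha_i(c_n)$ is bounded for $i$ in a subset $J_0\subset I'$, and tends to $+\infty$ for the other $i\in I'$. Let $J_a$ be the union of the affine components of $J_0$, and let $c_n'$ be a top of $R_{J_a}(c_n)$. It is $T_0$-reduced on $J_a$, and $\delta_L(c_n')=\delta_L(c_n)$ is bounded for each component $L$ of $J_a$. Thus $\alpha_j(c_n')$ is bounded for $j\in J_a$, and Lemma~\ref{lem:types}(2) gives (1).

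Passing to a further subsequence, we may assume that $\alpha_i(c_n')$ is bounded above for $i$ in a subset $J\subset I'$, and tends to $+\infty$ for the other $i\in I'$. If $i$ neither lies in $J_a$ nor is adjacent to it, then $\alpha_i(c_n')=\alpha_i(c_n)$. In particular $J\supset J_0$.

Let $L$ be a component of $J$. If $L$ meets $J_a$, then it contains a component of $J_a$, so it equals that component or is indefinite. Otherwise $L$ is not adjacent to $J_a$, so it is a non-affine component of $J_0$. Thus $L$ is a component of $J_a$, or a component of $J_0$ of finite type, or indefinite. In the first two cases the $\alpha_j(c_n')$ with $j\in L$ are bounded, and so is $D_L(c_n')$. In the last case the $\alpha_j(c_n')$ are bounded by Lemma~\ref{lem:types}(3). This proves (2). Under the hypothesis of (3), $D_J(c_n')$ is bounded, and Lemma~\ref{lem:gap} applies for large $n$.
\end{proof}

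\begin{proposition}\label{prop:proper}
The following are equivalent:
\textup{(a)} $\ph$ is proper; \textup{(b)} $D_I(c_0)<\infty$; \textup{(c)} every indefinite subset of $I$ is tame.
\end{proposition}

\begin{proof}
Assume (b), say $\ph(c)=x-\sum_iy_i(c)\alpha_i^\vee$ with $x$ fixed and all $y_i(c)\ge0$. Then $\sigma$-properness means that $\sum_iy_i(c)\to\infty$. This does not depend on $\sigma$, so (a) holds. If $L$ is indefinite, then
\[
\delta_L(c)=\la\delta_L,x\ra+\sum_iy_i(c)\,|\la\delta_L,\alpha_i^\vee\ra| .
\]
A bound on $\delta_L(c)$ therefore bounds $\max_{j\in L}y_j(c)$, which is at least $D_L(c)$. So (c) holds.

Assume (c), and apply Lemma~\ref{lem:seq} with $I'=I$ to any sequence of $T_0$-reduced chambers $c_n$. Since $D_I(c_n')$ is bounded, $\sigma(c_n')$ is bounded below, and the $c_n'$ lie in a finite set. By part (1) of the lemma, $\ph(c_n)$ is bounded above along the subsequence. Thus $\ph$ is bounded above on the $T_0$-reduced chambers, and Lemma~\ref{lem:types}(1) gives (b).

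Finally assume (a). Put $x(c)=\ph(c)-\ph(c_0)=\sum_ix_i(c)\alpha_i^\vee$ and $\|x(c)\|=\max_i|x_i(c)|$. We prove the following statement by induction on $|J|$.
\begin{itemize}
\item[$(Q_J)$] If $M_n\to\infty$ and $\|x(c_n)\|\le M_n$, then $\sup\{x_k(b):b\in R_J(c_n)\}\le o(M_n)$ for each $k\in J$.
\end{itemize}
Then (b) follows from $(Q_I)$ with $c_n=c_0$.

Suppose that $(Q_J)$ fails for some $k\in J$. Along a subsequence there are $b_n\in R_J(c_n)$ with $x_k(b_n)\ge\ep M_n$, where $\ep>0$. Choose $b_n$ with $\sigma(b_n)$ maximal subject to this condition. Then $b_n$ is $T_0$-reduced on $J$, and it is a top of its $(J\setminus\{k\})$-residue. Put $N_n=\|x(b_n)\|\ge\ep M_n$. We may assume that $x(b_n)/N_n$ tends to some $\eta=\sum\eta_i\alpha_i^\vee\ne0$. By (a), every element of $\cC^*$ is non-positive at $\eta$, so $\eta\le0$. Hence $\eta_k=0$, and $M_n=o(N_n)$. It follows that the support $S$ of $\eta$ lies in $J\setminus\{k\}$. Moreover $\la\alpha_j,\eta\ra\ge0$ for $j\in J$.

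Let $L$ be a component of $J'=\{j\in J:\la\alpha_j,\eta\ra=0\}$. If $j\notin S$ is adjacent to $S$, then $\la\alpha_j,\eta\ra>0$. So $L$ is either disjoint from $S$ or contained in $S$.

In the first case $L\ne J$, and $x_j(b_n)=o(N_n)$ for $j\in L$. Applying $(Q_L)$ to $b_n$ and $N_n$ gives $D_L(b_n)=o(N_n)$. In the second case $L$ is not indefinite, for otherwise $\la\delta_L,\eta\ra$ would be both zero and positive. Since $k\notin L$, the chamber $b_n$ is a top of $R_L(b_n)$, and Lemma~\ref{lem:types}(2) again gives $D_L(b_n)=o(N_n)$.

Thus $D_{J'}(b_n)=o(N_n)$, and Lemma~\ref{lem:gap} gives $D_J(b_n)=o(N_n)$. In particular $x(c_n)\le x(b_n)+o(N_n)\one_J$. Dividing by $N_n$, we find $0\le\eta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:det}
If $\det(a_{ij})_{i,j\in L}\ne0$ for every indefinite $L\subset I$, then $\ph$ is proper.
\end{proposition}

\begin{proof}
Suppose that $L$ is a minimal indefinite subset which is not tame. Then there are chambers $b_n$ with $\alpha_j(b_n)$ bounded for $j\in L$, and chambers $c_n\in R_L(b_n)$ such that some coefficient of $\ph(c_n)-\ph(b_n)$ tends to $+\infty$. By Lemma~\ref{lem:types}(1), we may take $c_n$ to be $T_0$-reduced on $L$. Apply Lemma~\ref{lem:seq} with $I'=L$.

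If $J=L$, then $\ph(c_n')-\ph(b_n)$ is bounded, because the matrix of $L$ is invertible. This contradicts the boundedness of $D_{J_a}(c_n')$. If $J\ne L$, then $D_L(c_n')$ is bounded by the minimality of $L$. Hence $\delta_L(c_n')\le\delta_L(b_n)+O(1)=O(1)$, whereas $\delta_L(c_n')\to+\infty$ by Lemma~\ref{lem:seq}(2). So every indefinite subset is tame, and Proposition~\ref{prop:proper} applies.
\end{proof}

Call a residue $R_J(c)$ \emph{critical} if each component $L$ of $J$ is affine and satisfies $\delta_L(c)\le0$. We allow $J=\emptyset$, so single chambers are critical. We can now state the main result of this section.

\begin{proposition}\label{prop:siegel}
If $\ph$ is proper, then for every $T$ the $T$-reduced chambers are contained in a finite union of critical residues.
\end{proposition}

\begin{proof}
Suppose not. A chamber lies in only finitely many residues, so there is a sequence of $T$-reduced chambers $c_n$, no two of which lie in a common critical residue. Apply Lemma~\ref{lem:seq} with $I'=I$. By Proposition~\ref{prop:proper}, $D_I(c_n')$ is bounded. So the $c_n'$ lie in a finite set, and we may assume that they all equal $c'$.

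Decompose $c_n=(c_{n,L})_L$ in $R_{J_a}(c')=\prod_LR_L(c')$. By \eqref{eq:product}, $c_{n,L}$ is $T$-reduced on $L$. If $\delta_L(c')>0$, then by Lemma~\ref{lem:types}(4) we may assume that $c_{n,L}$ is independent of $n$. Now all the $c_n$ lie in one critical residue, a contradiction.
\end{proof}

\section{The domain of convergence}\label{sec:conv}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:tits}. We first study the series $Z_R(s)=\sum_{c\in R}e^{s\rho(c)}$.

\begin{lemma}\label{lem:affine}
Let $\ph$ be proper, and let $R$ be a residue of affine type $L$.
\begin{enumerate}
\item Suppose that $\la\sigma,\alpha_j^\vee\ra>2$ for $j\in L$, and put $s=\la\sigma,K_L\ra/\la\rho,K_L\ra$. Then $\sum_{c\in R}e^{\sigma(c)}<\infty$ if and only if $Z_R(s)<\infty$.
\item If $R$ has level zero, then $Z_R(s)<\infty$ for all large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
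We may assume that $I=L$. The level is constant, so on the $T$-reduced chambers all $\alpha_j(c)$ are bounded. On these chambers $\ph$ is therefore bounded modulo $\R K_L$, and $\sigma(c)-s\rho(c)$ is bounded. Since $s>2$, Proposition~\ref{prop:compare} applies to both $\sigma$ and $s\rho$. This proves (1).

For (2), fix $T$ as in Proposition~\ref{prop:compare} with $\ep=1$. It suffices to show that for $N\ge1$ there are $e^{O(N)}$ chambers $b$ which are $T$-reduced and satisfy $\rho(b)\ge-N$. Let $b$ be one of them, and put $w=w(c_0,b)$. All bounds below are independent of $b$ and $N$.

Let $V=\ker\delta_L/\bigcap_j\ker\alpha_j$. The group $W$ acts on $V$ through a finite group, the real coroots have finitely many images in $V$, and the image of $\ph(b)$ is bounded. So for any minimal gallery from $c_0$ to $b$, the sum $\sum k_j\beta_j^\vee$ in \eqref{eq:gallery} is bounded in $V$. The linear form $\rho-w\rho$ on $V$ is positive on every $\beta_j^\vee$. Hence the images of the $\beta_j^\vee$ form one of finitely many sets whose convex hull avoids $0$, and $\sum k_j$ is bounded. By \eqref{eq:gallery} for the initial segments, the simple roots are bounded along the whole gallery. By (H3), there are boundedly many choices at each step. It remains to prove that $\ell(w)=O(N)$.

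Put $\nu=(1-\frac1N)\rho+\frac1Nw\rho$, and let $w'$ be shortest with $\mu=w'^{-1}\nu$ dominant. The positive coroots made negative by $w'^{-1}$ are those on which $\nu$ is negative, and $w\rho$ is negative on them too. So some chamber $c'$ on a minimal gallery from $c_0$ to $b$ has $w(c_0,c')=w'$. By \eqref{eq:bruhat}, $\ph(c_0)\le w'\ph(c')$ and $\ph(b)\le w^{-1}w'\ph(c')$. Therefore
\[
\mu(c')\ge\big(1-\tfrac1N\big)\rho(c_0)+\tfrac1N\rho(b)\ge-O(1).
\]
As $\mu$ is dominant and $\la\mu,K_L\ra=\la\rho,K_L\ra$, the difference $\mu-\rho$ is a bounded combination of simple roots modulo $\R\delta_L$. Hence $\rho(c')\ge-O(1)$, so that $c'$ and $w'$ lie in finite sets. It follows that $w\rho-\rho=N(w'\mu-\rho)$ is $O(N)$ modulo $\R\delta_L$. Thus the coroots $\beta_j^\vee$ have height $\la\rho,\beta_j^\vee\ra\le\la\rho-w\rho,\beta_j^\vee\ra=O(N)$. There are only $O(N)$ such positive real coroots.
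\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ph=\ph_g$ and $\sigma=\re\lambda+\rho$. Part (1) follows from Lemma~\ref{lem:rankone} and Proposition~\ref{prop:compare}.

The conditions in (2) are necessary by Lemmas~\ref{lem:rankone} and~\ref{lem:affine}(1). Suppose that they hold. By \eqref{eq:product}, the sum of $e^{\sigma(c)}$ over a critical residue is a constant times a product of sums over affine residues of level $\le0$. It is therefore finite by Lemma~\ref{lem:affine}(1). Propositions~\ref{prop:siegel} and~\ref{prop:compare} now give $\lambda\in\cD(g)$. If $Z_R$ converges at $s>2$, then it converges at every larger value, and this gives the description by inequalities.

Suppose that no level is negative. Take $T$ as in Proposition~\ref{prop:compare} with $\ep=1$, and cover the $T$-reduced chambers by finitely many critical residues. By Lemma~\ref{lem:affine}, the sums over these residues converge once all $\la\sigma,\alpha_i^\vee\ra$ are large. This completes the proof of (2).

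If $\cD(g)$ contains a translate of $\cG$, then every element of $\cC^*$ has a positive multiple in $\cD(g)+\rho$, so $g$ is proper. If $\cD(g)$ is merely non-empty, then $\ph$ is $\sigma$-proper for some $\sigma\in\cC^*$. Proposition~\ref{prop:det} then gives the rest of (3).
\end{proof}

\begin{lemma}\label{lem:tits}
If a height function satisfies $\ph(c_0)\in\mathfrak C$, then it is proper and every affine residue has positive level. Hence for each $T$ there are finitely many $T$-reduced chambers.
\end{lemma}

\begin{proof}
Choose $\rho^\vee\in\fh_\R$ with $\la\alpha_i,\rho^\vee\ra=1$ for all $i$. Then $\ph(c_0)-\ep\rho^\vee\in\mathfrak C$ for some $\ep>0$. So $\beta(c_0)\ge\ep$ for all but finitely many positive roots $\beta$. For $\sigma\in\cC^*$, it follows from \eqref{eq:bruhat} that $\sigma(b)\to-\infty$ as $\ell(w(c_0,b))\to\infty$. By Lemma~\ref{lem:cell}, $\ph$ is proper.

The form $\delta_L$ is non-negative on dominant points, and $-\delta_L$ is a dominant weight. So $\delta_L$ is non-negative on the Tits cone, and positive on $\mathfrak C$. By \eqref{eq:bruhat}, $\delta_L(b)\ge\la\delta_L,w(c_0,b)^{-1}\ph(c_0)\ra>0$. The last assertion follows from Proposition~\ref{prop:siegel}.
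\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tits}]
We have $g\in\Gamma U_\A H_{\mathfrak C}\K$ exactly when $\ph_g$ takes a value in $\mathfrak C$. The first assertion thus follows from Lemma~\ref{lem:tits} and Theorem~\ref{thm:main}(2).

Let $F=\mathbb F_q(t)$ and $\lambda\in\cD(g)$. Vector bundles on $\mathbb P^1$ split, so (H2) holds with $T_0=0$. Hence $\ph_g(c)$ is dominant at a chamber $c$ which indexes a term of largest absolute value. Let $J=\{j:\alpha_j(c)=0\}$. For an id\`ele $y$ of norm one we have $\A=F+y\prod_v\cO_v$. So by \eqref{eq:rankone}, any chamber $b$ with $\alpha_j(b)=0$ has a neighbour in its $j$-panel with the same value of $\ph_g$. For each $w\in W_J$ there is therefore a chamber $b$ with $w(c,b)=w$ and $\ph_g(b)=\ph_g(c)$. Convergence forces $W_J$ to be finite, that is, $\ph_g(c)\in\mathfrak C$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove Theorem~\ref{thm:ex}. Throughout, $q=3$ and logarithms are taken to base $q$, so that the terms of \eqref{eq:E} have absolute value $q^{\sigma(c)}$. The first example needs two lemmas.

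\begin{lemma}\label{lem:thin}
For $\sigma\in\cC^*$ and any $T$, only finitely many $w\in W$ satisfy $\la w\sigma,\alpha_i^\vee\ra\ge-T$ for all $i$.
\end{lemma}

\begin{proof}
The map $w\mapsto w^{-1}\sigma$ is a height function on the Coxeter complex of $W$, for the transpose of $A$. Apply Lemma~\ref{lem:tits}.
\end{proof}

Let $X$ be the smooth projective curve $y^2+(x^{27}-x)^2+1=0$ over $\mathbb F_3$. It has genus $26$ and no rational point, because $-1$ is not a square. Like every curve over a finite field, it has a line bundle $\cL$ of degree $1$, and $\dim H^1(X,\cL^{-1})=26$. So there is a bundle $\mathcal E$ of rank $12$ with a filtration whose successive quotients, from the bottom, are $\cL^{-1}$, $\cO^{10}$ and $\cL$, such that each of the two adjacent extensions is given by ten linearly independent classes in $H^1(X,\cL^{-1})$.

\begin{lemma}\label{lem:stable}
Every subbundle $0\ne S\ne\mathcal E$ defined over $\mathbb F_3$ has degree at most $-1$.
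\end{lemma}

\begin{proof}
Suppose that $\deg S\ge0$. Let $S_1\subset\cL^{-1}$, $S_2\subset\cO^{10}$ and $S_3\subset\cL$ be its graded pieces. As $S$ is saturated, $S_1$ is $0$ or $\cL^{-1}$. Comparing degrees gives $\deg S_3\ge0$ and $\deg S_2\ge-1$. There is no effective divisor of degree $1$, so $S_3$ is $0$ or $\cL$. Since $(\det S_2)^{-1}$ has a non-zero section, the same fact gives $\deg S_2=0$. Thus $S_2=V\otimes\cO$ for a subspace $V\subset\mathbb F_3^{10}$.

By the independence of the extension classes, $S_3\ne0$ forces $S_2=\cO^{10}$, and $S_2\ne0$ forces $S_1\ne0$. As $0\ne S\ne\mathcal E$, we conclude that $S_3=0$ and $S_1\ne0$. Then $\deg S=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(1)}]
Let $L=\{0,\dots,11\}$ be the cycle $A_{11}^{(1)}$, and form $I$ by joining a node $*$ to $0$ with a simple edge. Then $\det A=-12$. Write $K=K_L$ and $\delta=\delta_L$. The nodes $1,\dots,11$ give a subgroup $SL_{12}$, with roots $\epsilon_i-\epsilon_j$ and highest root $\theta$.

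Let $F=\mathbb F_3(X)$, and let $t$ be an id\`ele of norm $q$ representing $\cL$. Let $\Phi_1$ be the set of roots in the unipotent radical of the standard parabolic subgroup of $SL_{12}$ of type $(1,10,1)$. Then $\mathcal E$ is represented by $u\,\theta^\vee(t^{-1})$, for an adelic point $u$ of this radical. Put
\[
g=uh,\qquad h=(\theta^\vee+K)(t^{-1}).
\]
The $\{1,\dots,11\}$-residue $R_0$ of the chamber $c_0=B_F$ is the set of full flags $(S_j)$ of subbundles of $\mathcal E$, and on it $\ph_g=-K+\sum_{j=1}^{11}(\deg S_j)\alpha_j^\vee$.

Let $b$ be any chamber, let $c'$ be its projection to $R_0$, and put $w=w(c',b)$. Let $\mu$ be dominant, and write $w\mu=\mu-\sum m_i\alpha_i$, so that $\la w\mu,K\ra=\la\mu,K\ra+m_*$. By \eqref{eq:bruhat}, \eqref{eq:Jdom} and Lemma~\ref{lem:stable},
\begin{equation}\label{eq:ex1}
-\mu(b)\ge\la\mu,K\ra+m_*+\sum_{j=1}^{11}\la w\mu,\alpha_j^\vee\ra,
\end{equation}
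and all terms on the right are non-negative. If $\mu\in\cC^*$ and $\mu(b)\ge-N$, then these terms are bounded. Hence $\la w\mu,\alpha_j^\vee\ra$ is bounded for all $j\in L$, and $\la w\mu,\alpha_*^\vee\ra\ge-2m_*$ is bounded below. By Lemma~\ref{lem:thin}, $w$ lies in a finite set, and so does $w(c_0,b)$. By Lemma~\ref{lem:cell}, $g$ is proper.

Next take $\mu=-\delta_{L'}$ in \eqref{eq:ex1}, with $L'$ affine. Then $\la\mu,K\ra$ is the coefficient of $\alpha_*$ in $\delta_{L'}$. So no level is negative, and level zero occurs only for $L'=L$. By Theorem~\ref{thm:main}(2), $\cD(g)$ is cut out of $\cG$ by the inequality for $L$, and $\kappa_L<\infty$.

It remains to exhibit enough large terms. Let $\nu=(1^6,(-1)^6)$, an element of the coroot lattice of $SL_{12}$. For $n\ge1$, let $\tau_n\in W_L$ be the translation with
\[
\tau_n(\alpha+k\delta)=\alpha+(k+n\la\alpha,\nu\ra)\delta .
\]
Let $V_n\subset\Gamma\cap\K$ be generated by the groups $u_{\epsilon_j-\epsilon_i+k\delta}(\mathbb F_q)$ with $2\le i\le6$, $7\le j\le11$ and $1\le k\le2n$. It has order $q^{50n}$. These roots are made negative by $\tau_n$, so the chambers $B_F\dot\tau_nv$ with $v\in V_n$ are distinct.

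Each $v\in V_n$ commutes with $h$. By the commutator relations, $vuv^{-1}$ is a product of elements of the root groups of the roots $\alpha+k\delta$ with $\alpha\in\Phi_1$ and $k\ge0$. These roots remain positive under $\tau_n$. Hence $\dot\tau_nvg\in U_\A(\dot\tau_nh\dot\tau_n^{-1})\K$, and
\[
\ph_g(B_F\dot\tau_nv)=-\tau_n(\theta^\vee+K)=-\theta^\vee-(2n+1)K .
\]
These chambers contribute a positive multiple of $\sum_nq^{50n-2n\la\sigma,K\ra}$. This diverges when $\la\sigma,K\ra\le25$, that is, when $\re\la\lambda,K\ra\le13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(2)}]
Let $I=\{0,0',1,1',2,2'\}$. Put $a_{kk'}=a_{k'k}=-10$ for $k=0,1,2$, and let all other off-diagonal entries be $-4$. Choose $Y$ to contain an element $\rho^\vee$ on which all simple roots equal $1$. The elements $p_k=\alpha_k^\vee+\alpha_{k'}^\vee$ satisfy $\la\alpha_i,p_k\ra=-8$ for all $i$, and we put $z_k=p_k-p_0$. The Cayley graph of $W$ is a tree. Every real root has odd height, since all $a_{ij}$ are even.

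Let $F=\mathbb F_3(x,\sqrt{f_1f_2})$, where $f_1,f_2\in\mathbb F_3[x]$ are irreducible of degrees $600$ and $601$. It has genus $600$ and a rational place $v$ above $\infty$. Let $t$ be an id\`ele with divisor $\frac12\operatorname{div}f_1$, so that $|t|=1$. We claim that
\begin{equation}\label{eq:twist}
\log\|(1,t^{-n}\xi)\|\ge300\qquad(\xi\in F^\times,\ n\text{ odd}).
\end{equation}
We may assume that $n=1$. The left side is then half the degree of the function $\xi^2/f_1$. A function outside $\mathbb F_3(x)$ has degree greater than the genus, by Castelnuovo's inequality. If $\xi^2/f_1\in\mathbb F_3(x)$, then it is $f_1$ or $f_2$ times a square in $\mathbb F_3(x)$, and its degree is again at least $600$. This proves \eqref{eq:twist}.

Let $\cT\subset W$ consist of the initial segments of all products of the words $w_1w_{1'}w_0w_{0'}$ and $w_2w_{2'}w_0w_{0'}$. An \emph{edge} is a pair $(w,i)$ with $w\in\cT$ and $\ell(ww_i)>\ell(w)$. If $ww_i\in\cT$, put $m(w,i)=1$ for $i\in\{0,0'\}$ and $m(w,i)=-1$ for the other $i$. If $ww_i\notin\cT$, put $m(w,i)=100$. Define $\psi(1)=2p_0$ and $\psi(ww_i)=\psi(w)-m(w,i)\alpha_i^\vee$. Along the two words $\psi$ changes by $z_1$ and $z_2$ respectively, and
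\begin{equation}\label{eq:range}
-26\le\la\alpha_j,\psi(w)\ra\le-14\qquad(w\in\cT,\ j\in I).
\end{equation}

We construct $g_v\in G_v$ such that, for each edge $(w,i)$,
\begin{equation}\label{eq:gv}
\dot w^{-1}g_v\in U_v^i\,u_{\alpha_i}(x)\,h\,\K_v\quad\text{with}\quad\log|x|_v=m(w,i),\quad\log h=\psi(w).
\end{equation}
Start from an element of $H_v$ with logarithm $2p_0$, and treat the edges in order of increasing $\ell(w)$. When $(w,i)$ is reached, the condition on $h$ already holds, by \eqref{eq:rankone} and \eqref{eq:range} for the edge leading to $w$. Left multiplication by $u_{w\alpha_i}(F_v)$ allows us to choose $x$ freely. It does not affect an earlier edge $(w',j)$, because $w'^{-1}w\alpha_i$ is a positive root other than $\alpha_j$. The roots $w\alpha_i$ are distinct, so the product of these factors converges in $U_v$. This gives \eqref{eq:gv}.

Put $g=\rho^\vee(t)g_v$ and $c_w=B_F\dot w^{-1}$. Then $\ph_g(c_w)=\psi(w)$ for $w\in\cT$. Let $(w,i)$ be an edge, let $n$ be the height of $w\alpha_i$, and put $y=\alpha_i(h)\in F_v^\times$. By \eqref{eq:rankone}, the other chambers in the $i$-panel of $c_w$ satisfy $\ph_g=\psi(w)-m_\xi\alpha_i^\vee$, where
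\[
m_\xi=\log|y|+\log\big\|\big(1,(x+t^{-n}\xi)/y\big)\big\|\qquad(\xi\in F).
\]
The value $\xi=0$ gives the chamber $c_{ww_i}$, and $m_0=m(w,i)$. For all $z\in F_v$ we have $\max(|y|_v,|x+z|_v)\ge q^{-126}\max(1,|z|_v)$. So \eqref{eq:twist} gives $m_\xi\ge100$ for $\xi\ne0$. Thus the step at which a minimal gallery from $B_F$ leaves $\{c_w:w\in\cT\}$ lowers $\ph_g$ by $m\alpha_i^\vee$ with $m\ge100$. By \eqref{eq:range}, the chamber $b$ which it reaches satisfies
\begin{equation}\label{eq:escape}
r:=-\alpha_i(b)\ge200,\qquad\alpha_j(b)\ge\tfrac32r\quad(j\ne i).
\end{equation}

This condition persists along the gallery. Indeed, the next step has some type $j\ne i$, and by (H1) it lowers $\ph_g$ by $(d+k)\alpha_j^\vee$, where $d=\alpha_j(b)\ge\frac32r$ and $k\ge0$. The new value of $r$ is $r'=d+2k\ge\frac32r$. The simple roots other than $\alpha_j$ take values at least $-r+4(d+k)\ge\frac32r'$.

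So once the gallery has left $\cT$, the function $\ph_g$ decreases and $r$ grows geometrically. If the gallery ends at a $T$-reduced chamber, then this part of it has bounded length, and $r\le T$ along it. By (H3), each $w\in\cT$ gives rise in this way to boundedly many $T$-reduced chambers, all with $\ph_g\le\psi(w)$. By Theorem~\ref{thm:main}(1), a point $\lambda\in\cG$ therefore lies in $\cD(g)$ if and only if $\sum_{w\in\cT}q^{\la\sigma,\psi(w)\ra}<\infty$. This sum is comparable to
\[
\sum_{n\ge0}\big(q^{\la\sigma,z_1\ra}+q^{\la\sigma,z_2\ra}\big)^n,
\]
and $\la\rho,z_k\ra=0$. This gives the stated domain. Finally, $\la\rho,\psi(w)\ra$ is bounded on the infinite set $\cT$, so $g$ is not proper.
\end{proof}

\end{document}
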